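# A sharp limit on graviton-mediated transitions in the late time Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitons couple to atoms so weakly that any cosmological mechanism able to amplify their effect deserves attention. Dhanuka and Lochan have argued that an infrared divergence of the graviton correlator is such a mechanism, and that it makes gravitons the main driver of hydrogen transitions in the matter era. In this work we determine the response of a comoving atom for any smoothly expanding flat FRW history and any graviton state of finite energy density. At leading order in the coupling and in $H/\Omega$, where $\Omega$ is the atomic gap, the probability of leaving the ground state is at most $(\pi/2)fIH/\hbar$. Here $I=\sum m\langle r^2\rangle$ measures the size of the atom, and $H$ and $f$ are the initial Hubble rate and graviton energy fraction. The constant is optimal, and Newton's constant drops out. For hydrogen the limit is $6\times10^{-30}f$ for the entire history since last scattering. We also obtain the spontaneous emission rate with its first curvature correction, which is regular at matter domination. The divergent term of the correlator is identified as shear energy and produces no transition rate, so the proposed dominance of gravitons does not occur. For an atom with finitely many levels, a weaker limit is proved to all orders in the coupling.

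## I. Introduction

An atomic transition caused by a graviton would be a direct sign of quantized gravity. In flat spacetime such transitions are extremely rare. The $3d\to1s$ graviton rate of hydrogen is $5.7\times10^{-40}\,\mathrm{s}^{-1}$ [3], and a sum rule restricts absorption by any atom [4].

Cosmology might change this picture, because massless fields in power-law universes can have infrared-divergent correlators [5]. For $a\propto\eta^{2-\delta}$ the graviton vacuum correlator contains a term proportional to $1/\delta$. Dhanuka and Lochan [1,2] observed that this term survives the derivatives in the atomic coupling. By a scaling estimate, Ref. [1] concluded that the ratio of graviton to photon rates grows by about $10^{47}$ at redshifts $20<z<100$.

Other studies of gravitons and cosmic gas insert flat-space rates into an expanding background. They include emission by primordial atoms [6], absorption lines [7], and a gravitational Gunn–Peterson depth [8]. Flat-space sum rules involving the moment of inertia are also known [9]. These treatments assume the golden rule, whose validity for strongly correlated super-horizon states is the point at issue. Curvature corrections to photon emission were recently derived from the field commutator in Ricci-flat regions [10].

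In this work we keep the interaction of Ref. [1] and remove its restrictions on the state and on the expansion law. We prove that the golden rule holds uniformly over all states, with an error controlled by the energy density alone. This gives an optimal limit on graviton-induced excitation. We then find the rate ratio that replaces the one in Ref. [1], evaluate the $1/\delta$ term exactly, and give a bound that does not use perturbation theory. The results are stated in Sec. IV and proved in the Appendix.

## II. Gravitons as massless scalar fields in an FRW universe

We set $\hbar=c=1$ and take $ds^2=-dt^2+a^2(\delta_{ij}+h_{ij})dx^idx^j$, with $h_{ij}$ transverse and traceless. We write $H=\dot a/a$ and $d\eta=dt/a$. With $h_{ij}=\sqrt{32\pi G}\,\varphi_{ij}$, each polarization is a canonical massless scalar whose modes obey

$$\ddot\phi+3H\dot\phi+\omega^2\phi=0,\qquad \omega=k/a. \tag{1}$$

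The energy density is $\rho=\tfrac12(\dot\varphi_{ij}\dot\varphi_{ij}+a^{-2}\partial_l\varphi_{ij}\partial_l\varphi_{ij})$.

We work on an interval $J=[t_1,t_2]$ on which $a$ is smooth and $H>0$. We put $a(t_1)=1$ and $H_1=H(t_1)$. Nothing is assumed about earlier times.

### A. Energy of a graviton state

There is no preferred vacuum, so we measure energy from the lowest value it can take. This is Olbermann's construction of states of low energy [11]; see [12] for massless fields. Fix a smooth sampling function $\sigma\ge0$, supported inside $J$, with $\int\sigma\,dt=1$. For a solution of (1), define

$$\mathcal U[\phi]=\frac12\int\sigma a^4\left(|\dot\phi|^2+\omega^2|\phi|^2\right)dt. \tag{2}$$

Let $u_k$ minimize $\mathcal U$ among solutions with $ia^3(\bar\phi\dot\phi-\phi\dot{\bar\phi})=1$, and put $\epsilon_k=2\,\mathcal U[u_k]$. With orthonormal polarization tensors $e^\lambda_{ij}$, the field is

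$$\varphi_{ij}=B_{ij}[u(t)]+\text{h.c.},\qquad B_{ij}[\gamma]=\sum_\lambda\int\frac{d^3k}{(2\pi)^{3/2}}\,e^\lambda_{ij}\,e^{i\mathbf k\cdot\mathbf x}\,\gamma_k\,b_{\mathbf k\lambda}. \tag{3}$$

In this basis the spatial average of $\int\sigma a^4\rho\,dt$ is diagonal, and each quantum carries energy $\epsilon_k$ (Appendix I).

The state may be mixed, squeezed, anisotropic or non-Gaussian. If it is inhomogeneous, all expectation values are averaged over the position $\mathbf x$ of the atom. We assume only that its quanta have a number density $d\mu(k)$ on $k>0$ with finite energy:

$$\langle B_{ij}[\gamma]^\dagger B_{ij}[\gamma]\rangle=\int|\gamma_k|^2d\mu,\qquad U=\int\epsilon_k\,d\mu<\infty,\qquad f=\frac{8\pi GU}{3H_1^2}. \tag{4}$$

For a direction-averaged occupation number $\bar n(k)$, one has $d\mu=\bar n\,k^2dk/\pi^2$.

The quantity $U$ is a difference of energies and needs no renormalization. When $\sigma$ is concentrated near $t_1$, $f$ is the graviton share of the critical density at that time. The correlator of $h_{ij}$ itself is allowed to diverge in the infrared.

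## III. The hydrogen atom in an expanding universe

We consider a comoving nonrelativistic atom. Everything below also applies to any other system bound by rotation-invariant, position-dependent forces.

### A. Coupling to gravitational waves

The tidal interaction in Fermi coordinates [1,13] is

$$H_I=\frac12\chi(t)\,\mathcal E_{ij}Q_{ij},\qquad \mathcal E_{ij}=-\frac12\mathcal Th_{ij},\qquad \mathcal T=a^{-2}\partial_t\,a^2\partial_t. \tag{5}$$

Here $Q_{ij}=\sum m(x_ix_j-\tfrac13\delta_{ij}r^2)$ is the quadrupole moment about the centre of mass. A pointlike coupling needs smooth switching to give finite probabilities [14]. We therefore take $\chi\ge0$ smooth and supported inside $J$, with $\max\chi=1$. As in [1], the atomic levels keep their flat-space values.

Consider two levels with gap $\Omega$, positive for excitation. Let $|Q|^2$ be $\sum_{ij}|\langle\text{final}|Q_{ij}|\text{initial}\rangle|^2$, averaged over initial and summed over final substates. By Schur's lemma, the averaged product of matrix elements is $|Q|^2/5$ times the identity on symmetric traceless tensors. The leading-order probability is therefore

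$$P=\frac{2\pi G}{5}|Q|^2\mathcal F(\Omega),\qquad \mathcal F(\Omega)=\langle A_{ij}^\dagger A_{ij}\rangle,\qquad A_{ij}=\int\chi\,e^{i\Omega t}\,\mathcal T\varphi_{ij}\,dt. \tag{6}$$

The flat-space rate is $\Gamma_0=\tfrac25G|Q|^2|\Omega|^5$.

Below, $C$ and $C_N$ denote pure numbers, and $N$ is any positive integer. In units of $H_1$, these numbers depend only on:

- the length of $J$ and the minimum of $H$;
- the distance of the supports of $\chi$ and $\sigma$ from the ends of $J$;
- bounds on finitely many derivatives of $a$, $\chi$ and $\sigma$.

They never depend on the state or on the gap. Gaps are assumed to exceed a fixed multiple of $H_1$, which may depend on $N$. For hydrogen after last scattering, $\Omega/H>10^{29}$.

## IV. Transitions in a perturbed FRW universe

A mode $k$ is resonant when $a(t)=k/\Omega$. Define $\mathcal K(\kappa)$ as the value of $\chi^2/(a^4H)$ at the time when $a=\kappa$, and as zero if no such time lies in $J$. Put

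$$\mathcal F_{\rm res}(\Omega)=\pi\Omega\int\mathcal K(k/\Omega)\,\epsilon_k\,d\mu(k). \tag{7}$$

On resonance $\epsilon_k\simeq k$. Inserting (7) in (6) then gives the golden-rule expression $\Gamma_0\int\chi^2\,\bar n(a\Omega)\,dt$.

**Theorem 1 (uniform golden rule).** *For every state with $U<\infty$ and every $\Omega>0$ as above,*

$$\left|\sqrt{\mathcal F(\Omega)}-\sqrt{\mathcal F_{\rm res}(\Omega)}\right|\le C\sqrt{\frac{H_1U}{\Omega}}+C_NH_1^2\left(\frac{H_1}{\Omega}\right)^N. \tag{8}$$

Thus squeezing, super-horizon correlations and vacuum fluctuations together contribute no more than the right side. The equation of state $w=-1-2\dot H/3H^2$ enters the constants only through smoothness, so nothing special happens when it passes through zero.

**Theorem 2 (optimal limit).** *Let the atom start in its ground level, with lowest gap $\Omega_1$ and $I=\sum m\langle r^2\rangle$. Let $P_{\rm tot}$ be the sum of (6) over all excited states, including the continuum. For every state with $U<\infty$,*

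$$\sqrt{P_{\rm tot}}\le\sqrt{\frac{4\pi^2}{3}GIU\,\mathcal K_{\max}}\left(1+C\frac{H_1}{\Omega_1}\right)+C_N\sqrt{GIH_1^3}\left(\frac{H_1}{\Omega_1}\right)^N. \tag{9}$$

*The constant is optimal. For an isotropic oscillator and suitable states with any fixed $U>0$, the ratio of the two sides tends to one as $\Omega_1/H_1\to\infty$.*

If $w\le5/3$, then $a^4H$ is nondecreasing and $\mathcal K_{\max}\le1/H_1$. Equality is approached when the coupling is switched on promptly. Up to the corrections displayed in (9),

$$\boxed{\,P_{\rm tot}\le\frac{\pi}{2}\,f\,I\,H_1\,} \tag{10}$$

Newton's constant cancels because the critical density scales as $1/G$. The limit is small because expansion carries each graviton through resonance only once.

We next turn to emission. The difference $\mathcal F(-\Omega)-\mathcal F(\Omega)$ is a commutator and defines its spontaneous part, as in [10].

**Theorem 3 (spontaneous rate).** *In every state with $U<\infty$,*

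$$\mathcal F(-\Omega)-\mathcal F(\Omega)=\frac{\Omega^5}{\pi}\int\left[\chi^2\left(1+\frac{10H^2+17\dot H}{2\Omega^2}\right)+\frac{10\dot\chi^2}{\Omega^2}\right]dt+O(\Omega H_1^3). \tag{11}$$

The $\dot\chi^2$ term is the flat-space switching term, and the coefficient of $\chi^2$ gives the local rate. For constant $H$ the correction is $5H^2/\Omega^2$. This agrees with the mass-quadrupole term of the de Sitter flux formula [15], which is proportional to $(\Omega^2+H^2)(\Omega^2+4H^2)$.

For photons the corresponding factor is $1+(H^2+2\dot H)/\Omega^2$ (Appendix III). At equal gaps and fixed atomic matrix elements, therefore,

$$\frac{\Gamma_g}{\Gamma_e}=\left(\frac{\Gamma_g}{\Gamma_e}\right)_{\rm flat}\left[1-\frac{23+39w}{4}\frac{H^2}{\Omega^2}+\cdots\right]. \tag{12}$$

Equation (12) replaces the ratio found in Ref. [1], which contains two large factors. The first is $(\Omega/H_*)^{4/3}$, where $a=(H_*\eta)^2$. The constant $H_*$ is not the Hubble rate. It changes when the comoving coordinates are rescaled, so it cannot occur in a ratio of physical rates. The factor equals $a^{-2}$ at $t\sim1/\Omega$. It arises in [1] because the dipole is coupled to $a^{-1}E_{\rm flat}$ instead of the measured field $a^{-2}E_{\rm flat}$, and the time integrals are then estimated with $\Omega t\sim1$.

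The second factor is $1/\delta$. It is present in the correlator, and its effect can be found exactly.

**Theorem 4 (the near-matter-dominated vacuum).** *Let $a\propto\eta^{2-\delta}$ with $0<\delta\le1/4$. Take the state of Ref. [1], the vacuum of the modes $\phi_k=\sqrt{\pi\eta}\,H^{(2)}_{3/2-\delta}(k\eta)/2a$. With constants independent of $\delta$,*

$$U=\frac{9}{128\pi^2\delta}\int\sigma a^4H^4dt+O(H_1^4),\qquad \mathcal F(\Omega)\le\frac{C_NH_1^4}{\delta}\left(\frac{H_1}{\Omega}\right)^N, \tag{13}$$

$$\lim_{\delta\to0}\delta\,\mathcal F(\Omega)=\frac{9}{64\pi^2}\left|\int\chi H^3e^{i\Omega t}dt\right|^2. \tag{14}$$

The divergent part of the energy density scales as $H^4\propto a^{-6}$, like that of a homogeneous shear. Its effect (14) is the Fourier transform of a slowly varying function at an atomic frequency.

Equation (14) remains finite for the abrupt switching used in [1]. Since $H$ decreases, one integration by parts bounds the integral by $2H_1^3/\Omega$. The $1/\delta$ term then contributes

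$$P_{1/\delta}\le\frac{9}{16\pi\delta}\,\frac{\Gamma_0}{\Omega}\left(\frac{H_1}{\Omega}\right)^6 \tag{15}$$

however long the exposure lasts.

One may still ask whether higher orders could restore a large effect. To address this we use a model with a well-defined unitary evolution:

- The atom has finitely many states, with excited energies in $[\Omega,M\Omega]$ and quadrupole matrices of norm at most $Q_0$.
- Each mode in (5) is multiplied by a fixed smooth cutoff $\zeta(k/\Omega)$ of bounded support.
- Space is a sufficiently large periodic box, with $\mathbf k=0$ omitted.

**Theorem 5 (all orders).** *In this model, let the atom start in its ground level and the field in any state with $U<\infty$. Put $p=GQ_0^2\Omega U/H_1$ and $g=GQ_0^2\Omega^5/H_1$. The exact excitation probability satisfies, throughout $J$,*

$$P_{\rm exact}\le C\left(\sqrt p+g\right)\left(1+\sqrt{(p+g)\,\Omega/H_1}\right). \tag{16}$$

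*Here $C$ also depends on $M$, $\zeta$ and the number of states, but not on the box.*

## V. Observational implications

The numbers below are leading terms of the estimates above.

- **Excitation of hydrogen.** At $z=1100$ we have $H_1\simeq5\times10^{-14}\,\mathrm{s}^{-1}$, and $I=3m_ea_0^2\simeq7.3\times10^{-17}\,\mathrm s$. Equation (10) gives $P_{\rm tot}\lesssim6\times10^{-30}f$ for all later history. The $1s\to3d$ line carries $9\%$ of the sum rule, so a tuned background attains $5\times10^{-31}f$. Even $f=1$ cannot equalize level populations. For dark atoms the same limit holds with their own $I$.

- **The matter era.** At $z=30$, where $H\simeq2\times10^{-16}\,\mathrm{s}^{-1}$, the state of Ref. [1] has $f\simeq3GH^2/16\pi\delta\sim10^{-119}/\delta$. Equation (15) gives $P_{1/\delta}\lesssim10^{-247}/\delta$ for $1s\to3d$. Decreasing $\delta$ makes the shear overwhelm the background long before it affects an atom. The mechanism therefore supplies no appreciable graviton burst or energy input.

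- **Gravitons versus photons.** The ratio of the $3d\to1s$ graviton rate to the $3p\to1s$ photon rate stays at about $3\times10^{-48}$. The radiative correction (12) lowers it by a fraction of order $10^{-63}$ at $z=30$.

- **Higher orders.** For $Q_0=m_ea_0^2$, $\Omega=12\,$eV and $f=1$ at last scattering, the right side of (16) is about $4\times10^{-14}\,C$.

These results have definite limits. They concern comoving atoms and linearized tensor modes with the quadrupole coupling (5). Theorems 1–4 are of leading order in that coupling, as is Ref. [1]. Equation (12) omits the tidal deformation of the atom, which is also of relative order $H^2/\Omega^2$. Theorem 5 needs a truncation and is not claimed to be sharp. The constants $C$ and $C_N$ have not been evaluated.

## Appendix

We set $H_1=1$, so that $1\le a\le a_2:=a(t_2)$. A *smooth bound* is one that also holds for the first $N$ time derivatives. For a solution of (1), write $\mathcal A[\phi]=\int\chi e^{i\Omega t}\,\mathcal T\phi\,dt$.

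### I. Estimates for the tensor modes

Put $z_\pm=a^2\dot\phi\mp ika\phi$ and $z=(z_+,z_-)$. Equation (1) becomes

$$\dot z_\pm=\mp i\omega z_\pm-Hz_\mp. \tag{A1}$$

A normalized solution has $|z_+|^2-|z_-|^2=2k$. Also,

$$\mathcal U[\phi]=\frac14\int\sigma|z|^2dt,\qquad \mathcal T\phi=-\frac{(H+i\omega)z_++(H-i\omega)z_-}{2a^2}. \tag{A2}$$

By (A1), $\big|\partial_t|z|^2\big|\le2H|z|^2$. The propagator of (A1) is therefore bounded on $J$ uniformly in $k$, and

$$\sup_J|z|^2\le C\,\mathcal U[\phi]. \tag{A3}$$

For a normalized solution $v$, let $\mathcal V[v]=\tfrac12\int\sigma z_+z_-\,dt$. Since $|z_+|>|z_-|$, we have $|\mathcal V|<\mathcal U$. Up to a phase, every normalized solution is $v\cosh r+e^{i\theta}\bar v\sinh r$. Its energy is $\mathcal U[v]\cosh2r+\mathrm{Re}(e^{-i\theta}\mathcal V[v])\sinh2r$. The minimizer $u_k$ thus has

$$\tanh2r=\frac{|\mathcal V[v]|}{\mathcal U[v]},\qquad \epsilon_k=2\sqrt{\mathcal U[v]^2-|\mathcal V[v]|^2}. \tag{A4}$$

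In particular $\mathcal V[u_k]=0$, which removes the $bb$ terms from the averaged energy. Normalization gives $\epsilon_k\ge k$. The trial solution with $z_-(t_1)=0$ gives $\epsilon_k\le Ck$.

**Lemma 1.** *If $k\notin[\Omega/2,\,2a_2\Omega]$, every solution obeys $|\mathcal A[\phi]|\le C_N(\Omega+k)^{-N}\sqrt{\mathcal U[\phi]}$.*

*Proof.* The vector $Y=e^{i\Omega t}z$ satisfies $\dot Y=i(\Omega+k)DY$, where

$$D=\frac1{\Omega+k}\begin{pmatrix}\Omega-\omega&iH\\ iH&\Omega+\omega\end{pmatrix},\qquad \det D=\frac{\Omega^2-\omega^2+H^2}{(\Omega+k)^2}.$$

Either $\omega<\Omega/2$ on all of $J$, or $\omega>2\Omega$ on all of $J$. Since $\Omega\ge H$, both cases give $|\det D|\ge1/C$. Hence $D^{-1}$ is smoothly bounded.

By (A2), $\mathcal A=\int\ell Y\,dt$, where the row vector $\ell$ has compact support and is smoothly $O(1+k)$. Integration by parts gives

$$\int\ell Y\,dt=\frac{i}{\Omega+k}\int\partial_t(\ell D^{-1})\,Y\,dt.$$

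Apply this $N+1$ times and use (A3). ∎

**Lemma 2.** *For each $N$ and all large $k$, there is a normalized solution $v$ with $z_\pm=\sqrt{2k}\,e^{-ik\eta}y_\pm$, where $y_+-1$ and $y_-$ are smoothly $O(1/k)$.*

*Proof.* The equations are $\dot y_+=-Hy_-$ and $\dot y_-=2i\omega y_--Hy_+$. Start from $y_+^{(0)}=1$ and $y_-^{(0)}=0$, and define

$$y_-^{(n+1)}=\frac a{2i}\left(\dot y_-^{(n)}+Hy_+^{(n)}\right),\qquad y_+^{(n+1)}=-\int_{t_1}^tHy_-^{(n+1)}dt'.$$

The sums $\sum_{n\le N+1}k^{-n}y_\pm^{(n)}$ solve the equations up to a residual that is smoothly $O(k^{-N-1})$.

The propagator is uniformly bounded, so the exact solution with the same initial data differs from these sums by $O(k^{-N-1})$. By the equations, each derivative of the difference costs at most one power of $k$. Finally, divide by the square root of the conserved quantity $|y_+|^2-|y_-|^2=1+O(1/k)$. ∎

For this solution, (A2) gives

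$$\mathcal Tv=-\frac{ik^{3/2}}{\sqrt2\,a^3}\,e^{-ik\eta}\left[1+O(1/k)\right], \tag{A5}$$

with a smooth bound on the error. Moreover $\mathcal U[v]=\tfrac k2[1+O(1/k)]$. Integration by parts gives $\mathcal V[v]=k\int\sigma y_+y_-e^{-2ik\eta}dt=O(k^{-N})$. Then (A4) yields

$$u_k=v\cosh r+e^{i\theta}\bar v\sinh r,\qquad r=O(k^{-N}),\qquad \epsilon_k=k\,[1+O(1/k)]. \tag{A6}$$

### II. Excitation probability

**Proof of Theorem 1.** Put $\alpha_k=\mathcal A[u_k]$ and $\beta_k=\mathcal A[\bar u_k]$. We claim that, uniformly in $k>0$,

$$\frac{|\alpha_k|}{\sqrt{\epsilon_k}}=\sqrt{\pi\Omega\,\mathcal K(k/\Omega)}+O(\Omega^{-1/2}),\qquad \frac{|\beta_k|}{\sqrt{\epsilon_k}}\le C_N(\Omega+k)^{-N}. \tag{A7}$$

Outside the band $[\Omega/2,2a_2\Omega]$ we have $\mathcal K=0$, and Lemma 1 proves the claim.

Inside the band, $\kappa=k/\Omega$ ranges over a fixed compact set, and we use (A5). The phase in $\mathcal A[\bar v]$ is $\Omega(t+\kappa\eta)$. It has no stationary point, so $\mathcal A[\bar v]=O(\Omega^{3/2-N})$.

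The phase in $\mathcal A[v]$ is $\Omega\psi$, with $\psi=t-\kappa\eta$ and $\ddot\psi=\kappa H/a\ge1/C$. Its only possible stationary point $t_*$ has $a(t_*)=\kappa$ and $\ddot\psi(t_*)=H(t_*)$. The stationary phase theorem [16] states that, for a smooth compactly supported amplitude $s$,

$$\left|\int s\,e^{i\Omega\psi}dt\right|=|s(t_*)|\sqrt{\frac{2\pi}{\Omega\ddot\psi(t_*)}}+O(\Omega^{-3/2}).$$

The error is uniform for smoothly bounded families of amplitudes and phases. If $t_*$ is absent or lies away from the support of $\chi$, integration by parts gives the same estimate with no main term. Hence

$$|\mathcal A[v]|=\frac{k^{3/2}}{\sqrt2}\,\frac{\chi}{a^3}\sqrt{\frac{2\pi}{\Omega H}}\,\bigg|_{t_*}+O(1)=\sqrt{k}\left[\sqrt{\pi\Omega\mathcal K}+O(\Omega^{-1/2})\right].$$

Together with (A6), and since $N$ is arbitrary, this proves (A7).

Now use the seminorm $\|X\|^2=\langle X_{ij}^\dagger X_{ij}\rangle$. We have $A=B[\alpha]+B[\bar\beta]^\dagger$, so

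$$\left|\sqrt{\mathcal F}-\|B[\alpha]\|\right|\le\|B[\bar\beta]^\dagger\|.$$

By (4), (A7) and the triangle inequality in $L^2(\epsilon_kd\mu)$,

$$\left|\|B[\alpha]\|-\sqrt{\mathcal F_{\rm res}}\right|\le C\sqrt{U/\Omega}.$$

The commutation relations, (A7) and $\epsilon_k\le Ck$ give

$$\|B[\bar\beta]^\dagger\|^2=\int|\beta_k|^2\left(d\mu+\frac{k^2dk}{\pi^2}\right)\le\frac{CU}{\Omega}+C_N\Omega^{-2N}.$$

These three estimates prove (8). ∎

**Proof of Theorem 2.** Since $\mathcal F_{\rm res}\le\pi\Omega\mathcal K_{\max}U$, Theorem 1 gives, for all $\Omega\ge\Omega_1$,

$$\sqrt{\mathcal F(\Omega)/\Omega}\le\sqrt{\pi\mathcal K_{\max}U}+C\sqrt U/\Omega_1+C_N\Omega_1^{-N}.$$

We combine this with the standard energy-weighted sum rule. Let $H_A$ be the atomic Hamiltonian and let $n$ label the excited levels. In Jacobi coordinates, each coordinate satisfies $\sum_{ij}|\nabla(x_ix_j-\tfrac13\delta_{ij}r^2)|^2=\tfrac{20}3r^2$. Therefore

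$$\sum_n\Omega_n|Q_n|^2=\frac12\big\langle[Q_{ij},[H_A,Q_{ij}]]\big\rangle=\frac{10}3I.$$

Inserting both relations in (6) gives (9).

For the isotropic oscillator, $Q_{ij}$ connects the ground state to a single level, which exhausts the sum rule. Choose a Gaussian state whose occupation is supported in a thin shell around the maximum of $\mathcal K(k/\Omega_1)$. Then $\mathcal F_{\rm res}$ is arbitrarily close to $\pi\Omega_1\mathcal K_{\max}U$. The estimate (8) is two-sided, so optimality follows. ∎

### III. Emission and comparison with the electromagnetic rate

**Proof of Theorem 3.** For one scalar polarization, $a\varphi$ obeys the flat wave equation with potential $-a''/a$, where primes on $a$ denote $\eta$ derivatives. Its retarded Green function has the Hadamard form [17]

$$\frac{\delta(\Delta\eta-r)}{4\pi r}+\theta(\Delta\eta-r)\,V.$$

Here $V$ is smooth and symmetric, and equals $a''/8\pi a$ at coincidence. Subtract the advanced function and let $r\to0$. On the worldline this gives

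$$[\varphi(t),\varphi(t')]=\frac i{2\pi}\delta'(t-t')-i\,\mathrm{sgn}(t-t')\,\tau(t,t'),\qquad \tau(t,t)=\frac{\dot H+2H^2}{8\pi},$$

with $\tau$ smooth. We used $\delta'(\eta-\eta')/a(t)a(t')=\delta'(t-t')$.

Integrating (6) by parts gives $A=\int F\varphi\,dt$, where

$$F=e^{i\Omega t}(-\Omega^2\chi+2i\Omega s_1+s_2),\qquad s_1=\dot\chi-H\chi,\qquad s_2=\ddot\chi-2\partial_t(H\chi).$$

Reversing the sign of $\Omega$ turns $A$ into $A^\dagger$. The two polarizations therefore give

$$\mathcal F(-\Omega)-\mathcal F(\Omega)=\frac1\pi\mathrm{Im}\int\bar F\dot F\,dt-2i\iint F(t)\bar F(t')\,\mathrm{sgn}(t-t')\,\tau\,dt\,dt'. \tag{A8}$$

For the first term,

$$\begin{aligned}\mathrm{Im}\int\bar F\dot F\,dt&=\Omega^5\!\int\chi^2dt+\Omega^3\!\int\left(4s_1^2-2\chi s_2+4s_1\dot\chi\right)dt+O(\Omega)\\&=\Omega^5\!\int\chi^2dt+\Omega^3\!\int\left[10\dot\chi^2+(4H^2+8\dot H)\chi^2\right]dt+O(\Omega).\end{aligned}$$

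For the second term, integrate by parts in $t-t'$ on each half-line. This gives an asymptotic expansion in integer powers of $\Omega$, valid for both signs of $\Omega$. Its leading term is

$$4\Omega^3\int\chi^2\tau(t,t)\,dt=\frac{\Omega^3}\pi\int\chi^2\left(H^2+\tfrac12\dot H\right)dt.$$

The expression is odd in $\Omega$, so the remainder is $O(\Omega)$. Adding the two terms proves (11). ∎

For photons, conformal invariance gives the measured field $a^{-2}E_{\rm flat}$. The commutator of $E_{\rm flat}$ on the worldline is proportional to $\delta'''(\eta-\eta')$. The smeared field is $\int a^{-1}\chi e^{i\Omega t}E_{\rm flat}\,d\eta$.

Put $F_e=\partial_\eta(a^{-1}\chi e^{i\Omega t})=e^{i\Omega t}(i\Omega\chi+s_1)$. The spontaneous photon response is then a fixed multiple of

$$\mathrm{Im}\int\bar F_e\dot F_e\,dt=\int\left\{\Omega^3\chi^2+\Omega\left[3\dot\chi^2+(H^2+2\dot H)\chi^2\right]\right\}dt.$$

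The relative correction to $\Gamma_g/\Gamma_e$ is thus $(4H^2+\tfrac{13}2\dot H)/\Omega^2$. Substituting $\dot H=-\tfrac32(1+w)H^2$ gives (12).

### IV. The near-matter-dominated vacuum

**Proof of Theorem 4.** Put $\nu=3/2-\delta$. In this state,

$$\mathcal F(\Omega)=\int\frac{k^2dk}{\pi^2}\,|\mathcal A[\bar\phi_k]|^2,\qquad U=\int\frac{k^2dk}{\pi^2}\left(\mathcal U[\phi_k]-\frac{\epsilon_k}2\right).$$

For $k\ge1$, Hankel's expansion writes $\phi_k$ as $k^{-1/2}e^{-ik\eta}$ times a smoothly bounded function, uniformly for $\nu\in[5/4,3/2]$. Integration by parts gives $\mathcal A[\bar\phi_k]=O((\Omega+k)^{-N})$ and $\mathcal V[\phi_k]=O(k^{-N})$. By (A4), these modes contribute $O(1)$ to $U$. They contribute $O(\Omega^{-N})$ to $\mathcal F$.

For $k\le1$, the Bessel series gives the smooth estimate

$$\phi_k=k^{-\nu}\left[\phi^{(0)}+O(k^2)\right],\qquad \phi^{(0)}=\frac{i\,2^{\nu-1}\Gamma(\nu)}{\sqrt\pi}\frac{\eta^{1/2-\nu}}a=\frac{iH}{2\sqrt2}+O(\delta).$$

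The only singular integral is

$$\int_0^1\frac{k^{2-2\nu}dk}{\pi^2}=\frac1{2\pi^2\delta}.$$

Since $\mathcal U[\phi_k]\le Ck^{-2\nu}$, Lemma 1 gives the bound on $\mathcal F$ in (13).

At $\delta=0$ we have $\dot H=-\tfrac32H^2$ and $\mathcal TH=\ddot H+2H\dot H=\tfrac32H^3$. The coefficient of $1/\delta$ in $U$ is therefore

$$\frac1{2\pi^2}\cdot\frac12\cdot\frac18\cdot\frac94\int\sigma a^4H^4dt.$$

The coefficient of $1/\delta$ in $\mathcal F$ is

$$\frac1{2\pi^2}\cdot\frac18\cdot\frac94\left|\int\chi H^3e^{i\Omega t}dt\right|^2.$$

These give the first part of (13) and Eq. (14). ∎

### V. The bound to all orders

**Proof of Theorem 5.** We may assume $g\le1$, since otherwise (16) is trivial. In the interaction picture, write $H_I=\sum_{\alpha=1}^5Q_\alpha(t)\Phi_\alpha(t)$. We absorb $Q_0$ and $\chi$ into $\Phi_\alpha$, so that $\|Q_\alpha\|\le C$. Split $\Phi_\alpha=\Phi_\alpha^++\Phi_\alpha^-$ into annihilation and creation parts, and define

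$$W_{\alpha\beta}(t,s)=[\Phi_\alpha^+(t),\Phi_\beta^-(s)],\qquad Z_{\alpha\xi}(t)=\int_{t_1}^te^{i\xi s}\Phi_\alpha^+(s)\,ds,$$

where $\Omega\le|\xi|\le M\Omega$.

Let $\langle\cdot\rangle_t$ be the expectation in the exactly evolved state, including the position average. Put $\|X\|_t^2=\langle X^\dagger X\rangle_t$. Only finitely many oscillators are coupled, and the coupling is linear. The identities below thus hold on the domain of their number operator, and the bound extends by continuity to all states with $U<\infty$.

*Step 1: free-field estimates.* Equations (A3), (A5) and (A6) give, for all $k>0$,

$$\mathcal Tu_k=-\frac{ik^{3/2}}{\sqrt2\,a^3}e^{-ik\eta}+O\big((1+k)^{1/2}\big). \tag{A9}$$

In infinite volume, $W$ is a multiple of $GQ_0^2\,\chi(t)\chi(s)\int k^2\zeta^2\,\mathcal Tu_k(t)\overline{\mathcal Tu_k(s)}\,dk$. Integrate the leading term twice by parts in $k$, and bound the remainder directly. This gives

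$$|W(t,s)|\le CGQ_0^2\left[\frac{\Omega^6}{(1+\Omega|t-s|)^2}+\Omega^5\right].$$

The mode sums in a box converge to the integral uniformly on $J\times J$, so the same bound holds in all large boxes. Hence

$$\int_J|W(t,s)|\,ds\le Cg,\qquad |W(t,t)|\le Cg\Omega. \tag{A10}$$

For the retained modes, (A2) and (A3) give $|\mathcal Tu_k|\le C\Omega\sqrt{\epsilon_k}$. We also have

$$\left|\int_{t_1}^t\chi e^{i\xi s}\,\mathcal Tu_k\,ds\right|\le C\sqrt{\Omega\epsilon_k}.$$

For $k<\Omega/2$, this follows from one integration by parts as in Lemma 1, keeping the boundary term. For $k\ge\Omega/2$, use (A9) and van der Corput's lemma [18]. That lemma states that $|\ddot\psi|\ge\lambda$ implies $|\int s\,e^{i\psi}dt|\le C\lambda^{-1/2}(\sup|s|+\int|\dot s|\,dt)$. Here $\lambda\ge\Omega/C$.

It follows from (4) that

$$\|\Phi^+_\alpha(t)\|_{t_1}\le C\sqrt{p\Omega},\qquad \|Z_{\alpha\xi}(t)\|_{t_1}\le C\sqrt p. \tag{A11}$$

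*Step 2: back-reaction.* Let $S(t)$ be the propagator. Any operator $Z$ linear in annihilation operators satisfies the exact identity

$$S(t)^\dagger ZS(t)=Z-i\sum_\beta\int_{t_1}^t[Z,\Phi^-_\beta(s)]\,S(s)^\dagger Q_\beta(s)S(s)\,ds.$$

For $Z=\Phi_\alpha^+(t)$ or $Z=Z_{\alpha\xi}(t)$, the last term has operator norm at most $Cg$, by (A10). Also $\|\Phi_\alpha^-\|_t^2=\|\Phi_\alpha^+\|_t^2+W_{\alpha\alpha}(t,t)$. Therefore

$$\|Z_{\alpha\xi}(t)\|_t\le C(\sqrt p+g),\qquad \|\Phi_\alpha(t)\|_t\le C\sqrt{(p+g)\Omega}. \tag{A12}$$

*Step 3: the probability.* Let $\Pi$ project on the excited states. The commutator $i[Q_\alpha(t),\Pi]$ connects only ground and excited states. It is therefore a finite sum $\sum_\xi e^{i\xi t}X_{\alpha\xi}$ of bounded atomic operators, with $\Omega\le|\xi|\le M\Omega$. Thus

$$\dot P_{\rm exact}=2\,\mathrm{Re}\sum_{\alpha,\xi}\langle X_{\alpha\xi}\dot Z_{\alpha\xi}\rangle_t.$$

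Suppressing indices, we integrate by parts:

$$\int_{t_1}^T\langle X\dot Z\rangle_t\,dt=\langle XZ(T)\rangle_T-i\sum_\beta\int_{t_1}^T\Big\langle[Q_\beta,X]\,\Phi_\beta Z+XQ_\beta\,[\Phi_\beta,Z]\Big\rangle_t\,dt.$$

The boundary term is at most $C\|Z\|_T$. Atomic and field operators commute, so the Cauchy–Schwarz inequality bounds the first integrand by $C\|\Phi_\beta\|_t\|Z\|_t$. The second integrand is at most $Cg$, by (A10). Inserting (A12) and using $P_{\rm exact}(t_1)=0$ proves (16). ∎
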